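\documentclass[11pt]{article}

\usepackage[margin=1.1in]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\setlist[enumerate]{label=\textup{(\roman*)}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\co}{\operatorname{co}}
\newcommand{\wk}{\operatorname{wk}}

\title{Optimal Hereditary Diameter Rigidity in\\ $L$-Embedded and Lebesgue--Bochner Spaces}
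\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chiclana showed that, in a real $L_1$-space, a lower bound $\delta$ for the
diameters of weakly open pieces passes to countable convex combinations as
$\delta/4$. We prove that there is no loss: bounds $\delta_i$ and weights
$\lambda_i$ give the optimal bound $\sum_i\lambda_i\delta_i$. This holds in
every real or complex $L$-embedded space, separable or not, and more
generally in every subspace of $L_1(\mu;Y)$, where $Y$ is $L$-embedded or has
the Radon--Nikod\'ym property. For convex sets it is enough to assume the
bounds for slices. In particular, the slices, the weakly open subsets and the
convex combinations of slices of a bounded convex set in such a space have
the same infimum of diameters.
\end{abstract}

\section{Introduction}

The size of a bounded convex set can be tested on its slices, on its
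non-empty relatively weakly open subsets, or on its convex combinations of
slices. Requiring all sets of one kind to have diameter two gives,
respectively, the \emph{slice diameter two property}, the \emph{diameter two
property} and the \emph{strong diameter two property}. These properties are
different, even for unit balls \cite{BLR1,BLR2}. Related moduli of
non-dentability were studied in \cite{SSW}. L\'opez-P\'erez and Medina
\cite{LM} showed that on $B_{c_0}$ the last two properties are separated by a
topology finer than the weak one.

Chiclana \cite{Ch} proved that no such topology exists on the unit ball of a
real $L_1$-space. In his terminology, a non-empty set $C\subset B_X$ is
\emph{weakly hereditarily diameter $\delta$}, or wHD-$\delta$, if its
non-empty relatively weakly open subsets all have diameter at least $\delta$.
Given sets $C_i\subset B_X$ and \emph{weights} $\lambda_i\geq0$ with
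$\sum_{i=1}^\infty\lambda_i=1$, let $\sum_i\lambda_iC_i$ be the set of all
sums $\sum_i\lambda_ic_i$ with $c_i\in C_i$. The main results of \cite{Ch}
concern $X=L_1(\mu;\mathbb R)$. If every $C_i$ is wHD-$\delta$, then
$\sum_i\lambda_iC_i$ is wHD-$(\delta/4)$ \cite[Theorem~1.1]{Ch}, and for
$\delta=2$ it is wHD-$2$ \cite[Theorem~1.2]{Ch}. The best constant for
$\delta<2$ is not determined there.

We show that the best constant is $1$, and that this does not depend on the
lattice structure of $L_1$. Recall that $Y$ is \emph{$L$-embedded} if
$Y^{**}=Y\oplus_1Y_s$ for some closed subspace $Y_s$. Examples include real
and complex $L_1$-spaces, preduals of von Neumann algebras and of
JBW$^*$-triples, and the dual of the disc algebra; see
\cite[Chapter~IV]{HWW}.

\begin{theorem}\label{thm:main}
Let $Y$ be a real or complex Banach space which is $L$-embedded or has the
Radon--Nikod\'ym property. Let $\mu$ be any measure, and let $X$ be a closed
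subspace of $L_1(\mu;Y)$. If $C_i\subset B_X$ is wHD-$\delta_i$ for each
$i\geq1$, where $0\leq\delta_i\leq2$, then for all weights $(\lambda_i)$,
\[
 \sum_{i=1}^\infty\lambda_iC_i\quad\text{is wHD-}\delta,
 \qquad\text{where }\ \delta=\sum_{i=1}^\infty\lambda_i\delta_i .
\]
\end{theorem}

Taking $Y$ to be the scalar field gives $L_1(\mu)$, and taking $\mu$ to be a
point mass gives every $L$-embedded space. The bound is optimal for every
choice of $(\delta_i)$ and $(\lambda_i)$: in $X=L_1[0,1]$ the set
$C_i=\frac{\delta_i}{2}B_X$ is wHD-$\delta_i$, and
$\sum_i\lambda_iC_i\subset\frac\delta2B_X$. Some hypothesis on $X$ is
necessary. In the weakly sequentially complete Banach lattice
$\ell_2(L_1[0,1])$, the unit balls $C_i$ of the summands are wHD-$2$, while
$\frac1n\sum_{i\leq n}C_i$ has diameter $2/\sqrt n$.

Our second result weakens the assumption on the sets from weakly open pieces
to slices. For a non-empty bounded set $C$, put
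\[
 \Delta(C)=\inf\{\diam(S):S\text{ is a slice of }C\}.
\]

\begin{theorem}\label{thm:slices}
Let $X$ be as in Theorem~\ref{thm:main}.
\begin{enumerate}
\item If $S_i$ is a slice of a non-empty set $C_i\subset B_X$ for each $i$,
then for all weights $(\lambda_i)$,
\[
 \diam\Big(\sum_{i=1}^\infty\lambda_iS_i\Big)
 \geq\sum_{i=1}^\infty\lambda_i\Delta(C_i).
\]
\item If $C\subset X$ is non-empty, bounded and convex, then the infimum of
the diameters of its non-empty relatively weakly open subsets equals
$\Delta(C)$. So does the infimum of the diameters of its convex combinations
of slices.
\end{enumerate}
In particular, for convex sets $C_i$ the conclusion of
Theorem~\ref{thm:main} holds as soon as $\Delta(C_i)\geq\delta_i$ for all $i$.
\end{theorem}

Theorem~\ref{thm:main} also removes the loss from the topological statement
\cite[Corollary~1.3]{Ch}.

\begin{corollary}\label{cor:top}
Let $X$ be as in Theorem~\ref{thm:main}, and let $\tau$ be a topology on
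$D\subset B_X$ finer than the relative weak topology. If all non-empty
$\tau$-open sets have diameter at least $\delta$, then all finite or
countable convex combinations of them are wHD-$\delta$.
\end{corollary}

Recall that a closed bounded convex set $D$ has the \emph{Radon--Nikod\'ym
property} if $\Delta(C)=0$ for all non-empty $C\subset D$. It is
\emph{strongly regular} if all its non-empty closed convex subsets have convex
combinations of slices of arbitrarily small diameter.

\begin{corollary}\label{cor:cons}
Let $X$ be as in Theorem~\ref{thm:main}, and let $D\subset B_X$ be non-empty
and convex.
\begin{enumerate}
\item The three diameter two properties are equivalent for $D$.
\item If $D$ is closed, then it is strongly regular if and only if it has the
Radon--Nikod\'ym property.
\end{enumerate}
\end{corollary}

The qualitative statement (ii) belongs to the circle of ideas of
\cite{GGMS}, and we claim no priority for it in classical spaces such as
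$L_1$. The point of Theorem~\ref{thm:slices} is the equality of the constants.

The factor $4$ in \cite{Ch} comes from estimates of Cascales, P\'erez and Raja
\cite{CPR} and of Angosto and Cascales \cite{AC}, which bound dentability by
measures of weak noncompactness in arbitrary Banach spaces. In $L$-embedded
spaces we replace these estimates by an exact formula,
Proposition~\ref{prop:L}. Its proof uses Godefroy's method of extracting
$\ell_1$-sequences, in the quantitative form given by Kalenda, Pfitzner and
Spurn\'y \cite{KPS}. Both theorems then follow from one inequality,
\eqref{eq:R} below, and we show that this inequality holds in a non-zero space
$L_1(\mu;Y)$ if and only if it holds in $Y$. It is a sufficient condition: we
do not characterize all spaces satisfying the conclusion of
Theorem~\ref{thm:main}.

Section~\ref{sec:prelim} introduces the inequality and records three general
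lemmas. Section~\ref{sec:roadmap} derives the main results from two
propositions, which are proved in Section~\ref{sec:aux}.

\section{Preliminaries}\label{sec:prelim}

We work over the real field. This loses nothing, since norms, weak
topologies, slices, $L$-embeddedness and the Radon--Nikod\'ym property are
preserved on passing to the underlying real space (for $L$-embeddedness, see
the final remarks of \cite{KPS}).

Let $C$ be a non-empty bounded subset of a Banach space $X$. Its \emph{slices}
are the sets
\[
 S(C,f,t)=\{x\in C:f(x)>\sup\nolimits_Cf-t\},\qquad f\in X^*,\ t>0.
\]
In particular, $C$ is a slice of itself. We write $\widetilde C$ for the
weak-star closure of $C$ in $X^{**}$, and we use the measure of weak
noncompactness
\[
 \wk(C)=\sup\{\dist(b,X):b\in\widetilde C\}.
\]

\begin{definition}
A Banach space $X$ is \emph{diameter rigid} if
\begin{equation}\label{eq:R}
 \sup_{x,y\in S}\|z+x-y\|\geq\|z\|+\Delta(C)
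\end{equation}
for every non-empty bounded $C\subset X$, every slice $S$ of $C$ and every
$z\in X$.
\end{definition}

By the Hahn--Banach theorem, this property passes to closed subspaces. Spaces
with the Radon--Nikod\'ym property have it trivially, because in them
$\Delta(C)=0$ for all $C$.

The first lemma is due to Bourgain; see \cite[Lemma~II.1]{GGMS}.

\begin{lemma}\label{lem:bourgain}
Every non-empty relatively weakly open subset of a bounded convex set $C$
contains a finite convex combination of slices of $C$.
\end{lemma}

\begin{lemma}\label{lem:HB}
If $A\subset X$ is bounded, $b\in\widetilde A$ and $a\in X$, then
$\dist(a,\co A)\leq\|b-a\|$.
\end{lemma}

\begin{proof}
If $d=\dist(a,\co A)>0$, there is $f\in B_{X^*}$ with $f(x-a)\geq d$ for all
$x\in A$. Hence $(b-a)(f)\geq d$.
\end{proof}

\begin{lemma}\label{lem:split}
Let $0\leq\delta<\Delta(C)$, and let $S$ be a slice of $C$. There are slices
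$S_0,S_1$ of $C$, both contained in $S$, and $g\in B_{X^*}$ such that
$g(x-y)\geq\delta$ for all $x\in S_1$ and $y\in S_0$.
\end{lemma}

\begin{proof}
Write $S=S(C,f,t)$ and $R=\sup_{x\in C}\|x\|$. Choose $\eps>0$ with
$\delta+4\eps<\Delta(C)$, and then $\eta>0$ with $2\eta(\eps+R)<t$. There are
$u,v\in S(C,f,\eta\eps)$ and $g\in B_{X^*}$ with $g(u-v)>\delta+4\eps$. Put
\[
 S_1=S(C,f+\eta g,\eta\eps),\qquad S_0=S(C,f-\eta g,\eta\eps).
\]
For $x\in S_1$ we have
\[
 f(x)+\eta g(x)>f(u)+\eta g(u)-\eta\eps>\sup\nolimits_Cf+\eta g(u)-2\eta\eps .
\]
This gives both $g(x)>g(u)-2\eps$ and $f(x)>\sup_Cf-2\eta(\eps+R)$, so
$x\in S$. In the same way, each $y\in S_0$ lies in $S$ and satisfies
$g(y)<g(v)+2\eps$.
\end{proof}

\section{Roadmap and proof of the main results}\label{sec:roadmap}

The argument has three steps. In a diameter rigid space, a large difference
of points of a convex combination can be built one summand at a time. Next,
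$L$-embedded spaces are diameter rigid. Finally, diameter rigidity passes to
spaces of Bochner integrable functions. The first step is short.

\begin{lemma}\label{lem:sum}
Let $X$ be diameter rigid, let $S_i$ be a slice of $C_i\subset B_X$ for each
$i$, and let $(\lambda_i)$ be weights. Then
$\diam(\sum_i\lambda_iS_i)\geq\sum_i\lambda_i\Delta(C_i)$.
\end{lemma}

\begin{proof}
Fix $\eps>0$ and put $z_0=0$. Choose inductively $x_i,y_i\in S_i$ so that
$z_i=z_{i-1}+\lambda_i(x_i-y_i)$ satisfies
\[
 \|z_i\|\geq\|z_{i-1}\|+\lambda_i(\Delta(C_i)-\eps).
\]
If $\lambda_i>0$, this is possible by \eqref{eq:R} with
$z=z_{i-1}/\lambda_i$. If $\lambda_i=0$, any choice works. Passing to the
limit gives
\[
 \Big\|\sum_i\lambda_ix_i-\sum_i\lambda_iy_i\Big\|
 \geq\sum_i\lambda_i\Delta(C_i)-\eps.\qedhere
\]
\end{proof}

The other two steps are the following propositions, proved in
Section~\ref{sec:aux}.

\begin{proposition}\label{prop:L}
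Every $L$-embedded space $X$ is diameter rigid. Moreover, every non-empty
bounded set $C\subset X$ satisfies
\[
 \Delta(C)=2\inf\{\wk(S):S\text{ is a slice of }C\}.
\]
\end{proposition}

\begin{proposition}\label{prop:B}
Let $\mu$ be a measure with $L_1(\mu)\neq\{0\}$, and let $Y$ be a Banach
space. Then $L_1(\mu;Y)$ is diameter rigid if and only if $Y$ is.
\end{proposition}

It follows that every space $X$ as in Theorem~\ref{thm:main} is diameter
rigid. The four proofs below use no other property of $X$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We localize as in \cite{Ch}. Let $W$ be a weakly open set containing a point
$s=\sum_i\lambda_ic_i$, where $c_i\in C_i$. Choose a basic weak neighborhood
$V=\{x:|f_\ell(x)|<\eta,\ 1\leq\ell\leq m\}$ of $0$ with $s+V\subset W$, and
put $D_i=C_i\cap(c_i+V)$. Then
\[
 \sum_i\lambda_iD_i\subset\Big(\sum_i\lambda_iC_i\Big)\cap W.
\]
Each slice of $D_i$ is a non-empty relatively weakly open subset of $C_i$, so
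$\Delta(D_i)\geq\delta_i$. By Lemma~\ref{lem:sum}, applied to $D_i$ as a slice
of itself, the set on the left has diameter at least
$\sum_i\lambda_i\delta_i$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:slices}]
Part (i) is Lemma~\ref{lem:sum}. For (ii), we may assume $C\subset B_X$. By
(i), every convex combination of slices of $C$ has diameter at least
$\Delta(C)$. By Lemma~\ref{lem:bourgain}, so does every non-empty relatively
weakly open subset. Slices belong to both classes, so both infima equal
$\Delta(C)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:top}]
A relatively weakly open subset of a $\tau$-open set is $\tau$-open. Hence
every non-empty $\tau$-open set is wHD-$\delta$, and Theorem~\ref{thm:main}
applies.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:cons}]
By Theorem~\ref{thm:slices}(ii), each property in (i) says that
$\Delta(D)=2$. For (ii), let $D$ be strongly regular and let $C\subset D$ be
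non-empty. The same theorem gives $\Delta(\overline{\co}\,C)=0$. Each slice of
$\overline{\co}\,C$ contains a slice of $C$, so $\Delta(C)=0$. The converse is
clear.
\end{proof}

\section{Auxiliary results}\label{sec:aux}

We now prove Propositions~\ref{prop:L} and~\ref{prop:B}. The two proofs are
independent, and each of them alone gives the main results for $X=L_1(\mu)$.

\subsection{\texorpdfstring{Rigidity of $L$-embedded spaces}
{Rigidity of L-embedded spaces}}

In this subsection $X^{**}=X\oplus_1X_s$, and $P$ and $Q$ are the associated
projections onto $X$ and $X_s$. Thus
\[
 \|z+Qb\|=\|z\|+\|Qb\|,\qquad \dist(b,X)=\|Qb\|
 \qquad(z\in X,\ b\in X^{**}).
\]
Let $a\in X$ and $c\geq0$. We say that a bounded set $C\subset X$ is
\emph{$c$-orthogonal at $a$} if, for every finite $F\subset X$ and every
$\eps>0$, there is $x\in C$ with
\[
 \|z+x-a\|>\|z\|+c-\eps\qquad\text{for all }z\in F.
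\]
Parts (i) and (ii) of the next lemma adapt the proofs of
\cite[Theorem~1 and Lemma~5]{KPS}; see also \cite[Proposition~IV.2.5]{HWW}.
Part (iii) is what will allow us to keep the exact constant without assuming
separability.

\begin{lemma}\label{lem:orth}
Let $A,C\subset X$ be non-empty and bounded.
\begin{enumerate}
\item If $b\in\widetilde C$, then $C$ is $\|Qb\|$-orthogonal at $Pb$.
\item If $C$ is $c$-orthogonal at some point, then $\wk(C)\geq c$ and
\[
 \sup_{x,y\in C}\|z+x-y\|\geq\|z\|+2c\qquad\text{for all }z\in X.
\]
\item If $C$ is $c$-orthogonal at every point of $A$, then
$\wk(A)+c\leq\wk(C)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $(x_\alpha)$ be a net in $C$ converging weak-star to $b$. By lower
semicontinuity of the norm, for every $z\in X$,
\[
 \liminf_\alpha\|z+x_\alpha-Pb\|\geq\|z+Qb\|=\|z\|+\|Qb\|.
\]

(ii) Let $C$ be $c$-orthogonal at $a$, and fix $\eps>0$. Given $z\in X$,
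choose $y\in C$ with $\|-z+y-a\|>\|z\|+c-\eps$. Applying the definition again,
to the vector $z-y+a$, gives $x\in C$ with
\[
 \|z+x-y\|>\|z-y+a\|+c-\eps>\|z\|+2c-2\eps.
\]
This proves the second assertion.

For the first, observe that for every compact $K\subset X$ and $\eta>0$ there
is $x\in C$ with
\[
 \|z+t(x-a)\|\geq\|z\|+|t|c-\eta\qquad(z\in K,\ |t|\leq1).
\]
Indeed, for finitely many pairs $(z,t)$ with $t\neq0$ this is the definition,
applied to the vectors $z/t$. The general case follows by taking a finite net
of $K\times[-1,1]$, since both sides are Lipschitz in $(z,t)$, uniformly in
$x\in C$. Using this at step $n$ with $\eta=2^{-n}\eps$ and
$K=\{\sum_{k<n}t_k(x_k-a):|t_k|\leq1\}$, we obtain a sequence $(x_n)$ in $C$
such that
\begin{equation}\label{eq:ell1}
 \Big\|\sum_{k=1}^nt_k(x_k-a)\Big\|\geq c\sum_{k=1}^n|t_k|-\eps
 \qquad(n\geq1,\ |t_k|\leq1).
\end{equation}
Let $b\in\widetilde C$ be a weak-star cluster point of $(x_n)$. By
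Lemma~\ref{lem:HB}, there are $n$ and $u\in\co\{x_k:k\leq n\}$ with
$\|u-Pb\|<\|Qb\|+\eps$. By the same lemma, there is $v\in\co\{x_k:k>n\}$ with
$\|v-Pb\|<\|Qb\|+\eps$. Now \eqref{eq:ell1} gives
\[
 2c-\eps\leq\|u-v\|<2\|Qb\|+2\eps\leq2\wk(C)+2\eps.
\]
Since $\eps$ was arbitrary, $\wk(C)\geq c$.

(iii) Fix $b\in\widetilde A$, a finite set $F\subset X$ and $\eps>0$. By (i),
there is $a\in A$ with $\|z+a-Pb\|>\|z\|+\|Qb\|-\eps$ for all $z\in F$. We
apply the orthogonality of $C$ at $a$ to the finite set $F+a-Pb$. It gives
$x\in C$ with
\[
 \|z+x-Pb\|>\|z+a-Pb\|+c-\eps>\|z\|+\|Qb\|+c-2\eps\qquad(z\in F).
\]
Thus $C$ is $(\|Qb\|+c)$-orthogonal at $Pb$, and $\wk(C)\geq\|Qb\|+c$ by (ii).
Take the supremum over $b$.
\end{proof}

The idea of the next proof is as follows. If the singular parts of a family
of points of $\widetilde C$ have almost maximal norm, then by part (iii) their
parts in $X$ form an almost weakly compact set. Such a set cannot contain a
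separated binary tree, so the singular parts must account for all of the
separation.

\begin{proof}[Proof of Proposition~\ref{prop:L}]
Let $r$ be the infimum of $\wk(S)$ over the slices $S$ of $C$. By
Lemma~\ref{lem:orth}(i) and (ii), every slice $S$ satisfies
\[
 \sup_{x,y\in S}\|z+x-y\|\geq\|z\|+2\wk(S)\geq\|z\|+2r\qquad(z\in X).
\]
Taking $z=0$ gives $\Delta(C)\geq2r$. Both assertions will therefore follow
once we show that $\Delta(C)\leq2r$.

Suppose $0\leq\delta<\Delta(C)$, and fix $\eps>0$. Choose a slice
$S_\emptyset$ with $\wk(S_\emptyset)<r+\eps$. By Lemma~\ref{lem:split}, there
are slices $S_s$ of $C$ and functionals $g_s\in B_{X^*}$, indexed by the
finite sequences $s$ of zeros and ones, such that
$S_{s0}\cup S_{s1}\subset S_s$ and
\begin{equation}\label{eq:tree}
 (b'-b)(g_s)\geq\delta\qquad
 (b'\in\widetilde{S_{s1}},\ b\in\widetilde{S_{s0}}).
\end{equation}
Put $c=\max\{r-\eps,0\}$. Since $\wk(S_s)\geq r$, we can choose
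$b_s\in\widetilde{S_s}\subset\widetilde{S_\emptyset}$ with
\[
 c\leq\|Qb_s\|<r+\eps .
\]
Let $a_s=Pb_s$, and let $A$ be the countable bounded set of all the $a_s$. By
Lemma~\ref{lem:orth}(i), $S_\emptyset$ is $c$-orthogonal at every point of
$A$. Hence Lemma~\ref{lem:orth}(iii) gives
\begin{equation}\label{eq:small}
 \wk(A)\leq\wk(S_\emptyset)-c<2\eps.
\end{equation}

For each $\sigma\in\{0,1\}^{\mathbb N}$, let $a_\sigma\in\widetilde A$ be a
weak-star cluster point of $(a_{\sigma|n})_n$. Suppose that $\sigma'$ extends
$s1$ and $\sigma$ extends $s0$. By \eqref{eq:tree} and the bound on the
singular parts,
\[
 g_s(a_{\sigma'|n'}-a_{\sigma|n})\geq\delta-2(r+\eps)
\]
whenever $n$ and $n'$ exceed the length of $s$. Consequently,
\begin{equation}\label{eq:sep}
 \|a_{\sigma'}-a_\sigma\|\geq\delta-2r-2\eps\qquad(\sigma\neq\sigma').
\end{equation}
On the other hand, Lemma~\ref{lem:HB} and \eqref{eq:small} give
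\[
 \dist(a_\sigma,\co A)\leq\|Qa_\sigma\|+\dist(Pa_\sigma,\co A)
 \leq2\|Qa_\sigma\|<4\eps .
\]
The set $\co A$ is norm separable, and there are uncountably many $\sigma$.
So there are $\sigma\neq\sigma'$ for which $a_\sigma$ and $a_{\sigma'}$ are
within $4\eps$ of the same point. By \eqref{eq:sep}, $\delta\leq2r+10\eps$.
Let $\eps\downarrow0$ and $\delta\uparrow\Delta(C)$.
\end{proof}

\subsection{Rigidity of Lebesgue--Bochner spaces}

The points that almost attain the supremum in \eqref{eq:R} cannot simply be
chosen separately at each point of the measure space. We therefore replace
the supremum by an average over two conditionally independent copies of a
martingale. The resulting inequality can be integrated.

Consider a finitely branching rooted tree without terminal nodes, in which
the immediate successors of each node are grouped into pairs. Let $\Omega$ be
the compact space of its branches. Let $\mathcal I_n$ be the finite partition
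of $\Omega$ into cylinders of level $n$, and let $\mathcal F_n$ be the algebra
it generates. Let $\PP$ be a Borel probability giving positive mass to all
cylinders and equal mass to paired cylinders. We call this structure a
\emph{paired filtration}.

For $I\in\mathcal I_k$ with $k\geq1$, write $I^\flat$ for the partner of $I$.
For a function $u_k$ measurable with respect to $\mathcal F_k$, let
$u_k^\flat$ take on $I$ the value that $u_k$ takes on $I^\flat$. This
operation preserves distributions and fixes the $\mathcal F_{k-1}$-measurable
functions. The probability
\[
 \PP_n=\sum_{I\in\mathcal I_n}\frac{\PP|_I\otimes\PP|_I}{\PP(I)}
\]
on $\Omega\times\Omega$ has both marginals equal to $\PP$. Its density with
respect to $\PP\otimes\PP$ is bounded and
$\mathcal F_n\otimes\mathcal F_n$-measurable.

Let $M=(M_k)$ be a $Y$-valued martingale for this filtration, with
$\|M\|_1:=\sup_k\EE\|M_k\|<\infty$. For $z\in Y$, define
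\begin{align*}
 J(M)&=\limsup_k\EE\|M_k-M_k^\flat\|,\\
 \Phi_n(M,z)&=\lim_m\int\|z+M_m(\omega)-M_m(\omega')\|\,d\PP_n(\omega,\omega').
\end{align*}
The integrands form a submartingale for $\PP\otimes\PP$, so the integrals
increase with $m$ for $m\geq n$. Both $J$ and $\Phi_n(\cdot,z)$ are
$2$-Lipschitz for $\|\cdot\|_1$. We shall show that $Y$ is diameter rigid
exactly when
\begin{equation}\label{eq:M}
 \liminf_n\Phi_n(M,z)\geq\|z\|+J(M)
\end{equation}
holds for all such $M$ and $z$, on all paired filtrations.

The first implication uses the description of large slices by midpoints
\cite{Iv}, together with the classical device of enlarging a non-dentable set
to an open one \cite{DP}.

\begin{lemma}\label{lem:MtoR}
If \eqref{eq:M} holds for all uniformly bounded $Y$-valued martingales on
paired filtrations and all $z\in Y$, then $Y$ is diameter rigid.
\end{lemma}

\begin{proof}
Fix $C$, a slice $S=S(C,f,t)$ and $z\in Y$. We may assume $\Delta(C)>0$. Fix
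$0\leq\delta<\Delta(C)$ and $\eps>0$, and put
\[
 \Theta=\sup_{x,y\in S}\|z+x-y\|,\qquad \varphi=\sup\nolimits_Cf-f,\qquad
 \kappa=\frac{\|z\|+\diam(C)}{t}.
\]
For $x,y\in C$ we have
$\|z+x-y\|\leq\Theta+\kappa(\varphi(x)+\varphi(y))$, because either both
points lie in $S$ or $\varphi(x)+\varphi(y)\geq t$. By convexity, this
inequality extends to $\co C$. Let $B$ be the open ball of radius $\eps$ about
$0$, and put $U=\co C+B$. Then
\begin{equation}\label{eq:affine}
 \|z+x-y\|\leq\Theta+\kappa(\varphi(x)+\varphi(y))+2\eps(1+\kappa\|f\|)
 \qquad(x,y\in U).
\end{equation}

Let $H$ be the set of midpoints of pairs $u,v\in C$ with $\|u-v\|>\delta$.
Every slice of $C$ contains such a pair, so $C\subset\overline{\co}\,H$ by the
Hahn--Banach theorem. As $B$ is open, $U\subset\co H+B$. Translating the pairs
by a vector of $B$, we see that every point of $U$ is a finite sum
\[
 \sum_j\alpha_j\frac{u_j+v_j}{2},\qquad
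 \alpha_j>0,\quad\sum_j\alpha_j=1,\quad u_j,v_j\in U,\quad\|u_j-v_j\|>\delta.
\]
Start from a point $M_0\in C$ with $\varphi(M_0)<\eps$ and iterate this
decomposition. At each step we pair the successors with values $u_j$ and
$v_j$, and give each of them conditional probability $\alpha_j/2$. This
defines a $U$-valued martingale $M$ on a paired filtration, with
$J(M)\geq\delta$. Since $\varphi$ is affine, $\EE\varphi(M_m)<\eps$ for all
$m$. Hence \eqref{eq:M} and \eqref{eq:affine} give
\[
 \|z\|+\delta\leq\liminf_n\Phi_n(M,z)
 \leq\Theta+2\kappa\eps+2\eps(1+\kappa\|f\|).
\]
Let $\eps\downarrow0$ and $\delta\uparrow\Delta(C)$.
\end{proof}

For the converse, call a Borel subset of $\Omega$ \emph{positive} if it has
positive probability. We use the exhaustion principle: if every positive
subset of $B$ contains a positive set with a given property, then $B$ is, up
to a null set, a countable disjoint union of positive sets with that property.

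\begin{lemma}\label{lem:bounded}
If $Y$ is diameter rigid, then \eqref{eq:M} holds for every uniformly bounded
martingale $M$ and every $z\in Y$.
\end{lemma}

\begin{proof}
Let $T\colon L_1(\PP)\to Y$ be the bounded operator with
$T\one_I=\int_IM_k\,d\PP$ for $I\in\mathcal I_k$. For every Borel set $B$,
\begin{equation}\label{eq:conv}
 \int_BM_m\,d\PP=T\,\EE(\one_B\mid\mathcal F_m)\longrightarrow T\one_B .
\end{equation}
For positive $B$, put $u_B=T\one_B/\PP(B)$ and
$C_B=\{u_E:E\subset B\text{ positive}\}$. The supremum of $f\in Y^*$ on $C_B$
is the essential supremum of $T^*f$ on $B$. Hence the slice $S(C_B,f,t)$
contains $C_E$, where $E$ is the positive set
$B\cap\{T^*f>\sup_{C_B}f-t\}$.

Fix $\eps>0$. Every positive set contains a positive set $A$ such that
$\diam(C_E)>\diam(C_A)-\eps$ for all positive $E\subset A$: choose $A$ so that
$\diam(C_A)$ is almost minimal. By exhaustion, $\Omega$ is, up to a null set, a
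countable disjoint union of such sets $A_j$. Put
$d_j=\diam(C_{A_j})\leq2\|T\|$. The previous paragraph shows that
$\Delta(C_B)\geq d_j-\eps$ for positive $B\subset A_j$. By \eqref{eq:R}, for
every such $B$ and every $w\in Y$,
\begin{equation}\label{eq:local}
 \text{there are }x,y\in C_B\text{ with }\ \|w+x-y\|>\|w\|+d_j-2\eps .
\end{equation}
Write $q_{j,k}=\EE(\one_{A_j}\mid\mathcal F_k)$, so that
$q_{j,k}\to\one_{A_j}$ in $L_2(\PP)$ as $k\to\infty$.

\smallskip
\emph{Step 1: an upper bound for $J(M)$.} For Borel sets $E,F\subset A_j$,
\[
 \|T\one_E-T\one_F\|\leq d_j\PP(E)+\|T\|\,|\PP(E)-\PP(F)|.
\]
This is clear if one of the sets is null. Otherwise, write the difference as
$\PP(E)(u_E-u_F)+(\PP(E)-\PP(F))u_F$. Apply the estimate to $E=I\cap A_j$ and
$F=I^\flat\cap A_j$, and sum over $j$ and $I\in\mathcal I_k$. We obtain
\[
 \EE\|M_k-M_k^\flat\|=\sum_{I\in\mathcal I_k}\|T\one_I-T\one_{I^\flat}\|
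 \leq\sum_jd_j\PP(A_j)+\|T\|\sum_j\EE|q_{j,k}-q_{j,k}^\flat|.
\]
The $j$th term of the last sum is at most $2\PP(A_j)$. It is also at most
$2\,\EE|q_{j,k}-q_{j,k-1}|$, which tends to $0$. By dominated convergence,
\begin{equation}\label{eq:J}
 J(M)\leq\sum_jd_j\PP(A_j).
\end{equation}

\smallskip
\emph{Step 2: a lower bound on squares.} The bounded submartingale
$\|z+M_m(\omega)-M_m(\omega')\|$ converges $\PP\otimes\PP$-almost everywhere
to a function $\rho\geq0$, and $\Phi_n(M,z)=\int\rho\,d\PP_n$. By the triangle
inequality and \eqref{eq:conv}, all positive sets $E,F$ satisfy
\begin{equation}\label{eq:jensen}
 \int_{E\times F}\rho\,d(\PP\otimes\PP)\geq\PP(E)\PP(F)\,\|z+u_E-u_F\|.
\end{equation}
Put $c_j=\|z\|+d_j-4\eps$. We claim that
\begin{equation}\label{eq:square}
 \int_{B\times B}\rho\,d(\PP\otimes\PP)\geq c_j\PP(B)^2
 \qquad\text{for every Borel set }B\subset A_j .
\end{equation}
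By \eqref{eq:local} with $w=z$ and by exhaustion, $B$ is, up to a null set, a
countable disjoint union of positive sets $E$ for each of which there is
$v\in C_{A_j}$ with
\[
 \|z+u_E-v\|>\|z\|+d_j-2\eps .
\]
Fix one such $E$ and its vector $v$, and let $B'\subset B$ be positive. By
\eqref{eq:local} with $w=z+u_E-v$, there are $x\in C_{B'}$ and a positive
$F\subset B'$ with
\[
 \|z+u_E-v+x-u_F\|>\|z\|+2d_j-4\eps .
\]
Since $\|x-v\|\leq d_j$, it follows that $\|z+u_E-u_F\|>c_j$. By exhaustion,
$B$ is, up to a null set, a countable disjoint union of such sets $F$. Summing
\eqref{eq:jensen} first over these $F$ and then over $E$ proves
\eqref{eq:square}.

\smallskip
\emph{Step 3: conclusion.} Apply \eqref{eq:square} to the sets $I\cap A_j$,
with $I\in\mathcal I_n$. Since $\rho\geq0$,
\[
 \Phi_n(M,z)\geq\sum_jc_j\sum_{I\in\mathcal I_n}\frac{\PP(I\cap A_j)^2}{\PP(I)}
 =\sum_jc_j\,\EE q_{j,n}^2 .
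\]
The numbers $c_j$ are bounded, $\EE q_{j,n}^2\leq\PP(A_j)$, and
$\EE q_{j,n}^2\to\PP(A_j)$. Dominated convergence and \eqref{eq:J} give
\[
 \liminf_n\Phi_n(M,z)\geq\sum_jc_j\PP(A_j)\geq\|z\|+J(M)-4\eps .\qedhere
\]
\end{proof}

A bounded martingale in $L_1(\mu;Y)$ need not be bounded at individual points
of the measure space. We therefore also need the following extension.

\begin{lemma}\label{lem:unbounded}
If $Y$ is diameter rigid, then \eqref{eq:M} holds for every martingale $M$
with $\|M\|_1<\infty$ and every $z\in Y$.
\end{lemma}

\begin{proof}
The formula $\nu(I)=\lim_m\int_I\|M_m\|\,d\PP$ defines a finitely additive
measure on the clopen subsets of $\Omega$. By compactness, it extends to a
finite Borel measure. There is a contraction $T\colon L_1(\nu)\to Y$ with
$T\one_I=\int_IM_k\,d\PP$ for $I\in\mathcal I_k$. For a Borel set $G$, define
a martingale $M^G$ by
\[
 M^G_k=\frac{T\one_{I\cap G}}{\PP(I)}\quad\text{on }I\in\mathcal I_k .
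\]
It depends additively on $G$, and $M^\Omega=M$. Moreover,
$\|M_k^G\|\leq\nu(I\cap G)/\PP(I)$ on $I$, so $\|M^G\|_1\leq\nu(G)$.

Choose a $\PP$-null set $Z$ outside which $\nu$ has a density $g$ with respect
to $\PP$. For $R>0$, put
\[
 N=M^{\{g\leq R\}\setminus Z},\qquad V=M^Z .
\]
Then $N$ is bounded by $R$, and $\|M-N-V\|_1\to0$ as $R\to\infty$. Since $J$
and all the $\Phi_n$ are $2$-Lipschitz, it suffices to prove \eqref{eq:M} for
$N+V$.

The martingale of densities of the singular measure $\nu|_Z$ tends to $0$
almost surely, so $\|V_m\|\to0$ almost surely. Two applications of the reverse
triangle inequality give, for $p,q,q'\in Y$,
\[
 \|p+q-q'\|\geq\|p\|+\|q\|+\|q'\|
 -2\min\{\|q\|,\|q'\|\}-2\min\{\|p\|,\|q\|+\|q'\|\}.
\]
Take $p=z+N_m(\omega)-N_m(\omega')$, $q=V_m(\omega)$ and $q'=V_m(\omega')$.
Integrate against $\PP_n$, and let $m\to\infty$ with $n$ fixed. The integral
of the second minimum tends to $0$ by bounded convergence. The integral of the
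first is at most
\[
 \max_{I\in\mathcal I_n}\PP(I)^{-1}\,\big(\EE\|V_m\|^{1/2}\big)^2 .
\]
This also tends to $0$, because $\|V_m\|^{1/2}$ is bounded in $L_2(\PP)$ and
tends to $0$ almost surely. Therefore
\[
 \Phi_n(N+V,z)\geq\Phi_n(N,z)+2\|V\|_1 .
\]
Since $J(N+V)\leq J(N)+2\|V\|_1$, the result follows from
Lemma~\ref{lem:bounded} applied to $N$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:B}]
The space $Y$ embeds isometrically in $L_1(\mu;Y)$, which gives one
implication.

Suppose that $Y$ is diameter rigid. Let $z\in L_1(\mu;Y)$, and let $M$ be a
uniformly bounded $L_1(\mu;Y)$-valued martingale on a paired filtration. It
takes countably many values, and we fix a representative of each. For
$\mu$-almost every $s$, evaluation at $s$ gives a $Y$-valued martingale
$M(s)$. Integrals of the functions of $M_k$ considered here, with respect to
$\PP$ or $\PP_n$, are finite sums. They therefore commute with integration in
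$s$, whatever the measure $\mu$. By monotone convergence,
\[
 \int\|M(s)\|_1\,d\mu(s)=\|M\|_1<\infty,\qquad
 \Phi_n(M,z)=\int\Phi_n(M(s),z(s))\,d\mu(s).
\]
In particular, Lemma~\ref{lem:unbounded} applies to $M(s)$ for almost every
$s$. Also,
\[
 \EE\|M_k-M_k^\flat\|=\int\EE\|M_k(s)-M_k^\flat(s)\|\,d\mu(s),
\]
and the integrand is dominated by the integrable function $2\|M(s)\|_1$. The
reverse Fatou lemma gives $J(M)\leq\int J(M(s))\,d\mu(s)$. By Fatou's lemma
and Lemma~\ref{lem:unbounded},
\[
 \liminf_n\Phi_n(M,z)\geq\int\big(\|z(s)\|+J(M(s))\big)\,d\mu(s)
 \geq\|z\|+J(M).
\]
By Lemma~\ref{lem:MtoR}, $L_1(\mu;Y)$ is diameter rigid.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AC} C.~Angosto and B.~Cascales, \emph{Measures of weak
noncompactness in Banach spaces}, Topology Appl. 156 (2009), 1412--1421.

\bibitem{BLR1} J.~Becerra Guerrero, G.~L\'opez-P\'erez and A.~Rueda Zoca,
\emph{Big slices versus big relatively weakly open subsets in Banach spaces},
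J. Math. Anal. Appl. 428 (2015), 855--865.

\bibitem{BLR2} J.~Becerra Guerrero, G.~L\'opez-P\'erez and A.~Rueda Zoca,
\emph{Extreme differences between weakly open subsets and convex combinations
of slices in Banach spaces}, Adv. Math. 269 (2015), 56--70.

\bibitem{CPR} B.~Cascales, A.~P\'erez and M.~Raja, \emph{Radon--Nikod\'ym
indexes and measures of weak noncompactness}, J. Funct. Anal. 267 (2014),
3830--3858.

\bibitem{Ch} R.~Chiclana, \emph{Hereditary diameter rigidity in real
$L_1$-spaces}, arXiv:2607.12770 (2026).

\bibitem{DP} W.~J. Davis and R.~R. Phelps, \emph{The Radon--Nikod\'ym property
and dentable sets in Banach spaces}, Proc. Amer. Math. Soc. 45 (1974),
119--122.

\bibitem{GGMS} N.~Ghoussoub, G.~Godefroy, B.~Maurey and W.~Schachermayer,
\emph{Some topological and geometrical structures in Banach spaces}, Mem.
Amer. Math. Soc. 70 (1987), no.~378.

\bibitem{HWW} P.~Harmand, D.~Werner and W.~Werner, \emph{$M$-ideals in Banach
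Spaces and Banach Algebras}, Lecture Notes in Math. 1547, Springer, 1993.

\bibitem{Iv} Y.~Ivakhno, \emph{On sets with extremely big slices}, Zh. Mat.
Fiz. Anal. Geom. 2 (2006), 94--103.

\bibitem{KPS} O.~F.~K. Kalenda, H.~Pfitzner and J.~Spurn\'y, \emph{On
quantification of weak sequential completeness}, J. Funct. Anal. 260 (2011),
2986--2996.

\bibitem{LM} G.~L\'opez-P\'erez and R.~Medina, \emph{The equivalence between
CPCP and strong regularity under Krein--Milman property}, arXiv:2305.18976.

\bibitem{SSW} W.~Schachermayer, A.~Sersouri and E.~Werner, \emph{Moduli of
non-dentability and the Radon--Nikod\'ym property in Banach spaces}, Israel J.
Math. 65 (1989), 225--256.

\end{thebibliography}
\end{document}
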